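# Relaxing the bounds on both singlet couplings of the NMSSM

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a UV completion of the NMSSM in which the singlet-Higgs coupling $\lambda$ and the singlet self-coupling $\kappa$ are both large, with no Landau pole below the GUT scale. We first show that $\kappa\lesssim0.68$ at 10 TeV in every perturbative completion in which the singlet remains gauge neutral. Our model avoids this bound because the singlet mixes with a field charged under a new SU(2), which sits near a Banks–Zaks fixed point. At the mass of the new gauge bosons, about 11 TeV, the renormalization group equations give either $\lambda>2.7$, or $\lambda=1.55$ together with $\kappa>1.1$. All anomalous dimensions stay below 0.22 in magnitude. In the first case $\lambda\simeq1.7$ at the weak scale, so the singlet loop correction to the squared Higgs mass at large $\tan\beta$ is four times its value for $\lambda=1.2$.

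## 1 Introduction

The minimal supersymmetric standard model (MSSM) needs a large radiative correction to reach the observed Higgs mass of 125 GeV. A singlet $S$ with

$$W=\lambda SH_uH_d+\frac{\kappa}{3}S^3+\frac{\mu'}{2}S^2+\xi_FS \tag{1}$$

gives new contributions to this mass. The case $\mu'=\xi_F=0$ is the scale-invariant NMSSM [2]. Both $\lambda$ and $\kappa$ grow with energy, and perturbativity up to $\Lambda=2\times10^{16}$ GeV limits each to about 0.7.

Nakayama, Yokozaki and Yonekura [1] observed that for $\lambda\simeq1.2$ a loop correction of order $\lambda^4$ raises the Higgs mass even at large $\tan\beta$ (see also [3]). They obtained such a coupling by mixing the Higgs doublets with fields of a strongly coupled conformal sector. The top Yukawa coupling restricts this mixing. Their rough estimate of the fixed-point coupling, 4.7, therefore becomes $\lambda\simeq1.95$ at the threshold. At that fixed point the singlet has anomalous dimension 0.705, and they must set $\kappa=0$.

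There are several other completions. Fat Higgs models [4,5] can reach $\lambda\sim2$, but their matching relies on naive dimensional analysis and $\kappa$ is generically negligible [3]. Warped models [11] are effective theories with a cutoff. Perturbative models with an extra U(1) reach $\lambda\simeq1.0$ [7] and 1.23 [8]. The largest perturbative value we know of is $\lambda(200\ \mathrm{GeV})\simeq1.5$, due to Batra, Delgado, Kaplan and Tait [6], who charge the Higgs fields and the third generation under a new SU(2). Studies of the scale-invariant NMSSM with large couplings assume strong dynamics at a low scale [9,10]. We know of no four-dimensional model that keeps large values of both couplings perturbative up to $\Lambda$.

In this paper we construct one. We take the gauge group from [6], and the combination of a fixed point with mass mixing from [1]. (A fixed point in an extended Higgs sector was also used, for a different purpose, in [17].) The new step is to mix the *singlet* with a gauge-charged field, which generates $\kappa$. The same field brings the new SU(2) to five flavors, where the fixed point can be treated in perturbation theory.

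Section 2 explains the role of the two couplings and derives the bounds that apply to earlier constructions. Section 3 gives the model and bounds its renormalization group (RG) flow analytically. Section 4 is a summary.

## 2 Higgs mass and bounds on the singlet couplings

In the scale-invariant NMSSM with a heavy singlet scalar, the Higgs mass is [2]

$$m_h^2\simeq m_Z^2\cos^22\beta+\lambda^2v^2\sin^22\beta-\frac{\lambda^4v^2}{\kappa^2}\Big[1-\Big(\frac\kappa\lambda+\frac{A_\lambda}{2\mu}\Big)\sin2\beta\Big]^2+\text{loops}, \tag{2}$$

where $v=174$ GeV and $\mu=\lambda\langle S\rangle$. At large $\tan\beta$ the loops include [1]

$$\Delta m_h^2\simeq\frac{\lambda^4v^2}{4\pi^2}\ln\frac{M_s^2}{M_f^2}, \tag{3}$$

with $M_s$ and $M_f$ the typical scalar and fermion masses of the Higgs sector. The third term of (2) comes from singlet mixing and is negative. At fixed $\lambda$, the range allowed for its bracket is proportional to $\kappa$. A large $\lambda$ is thus most useful when $\kappa$ is also large.

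We write $c=16\pi^2$ and $t=\ln Q$. A superpotential coupling $y$ obeys $d\ln y/dt=\sum\gamma_i$, summed over its three fields. For $W=\frac16Y_{ijk}\Phi_i\Phi_j\Phi_k$ the one-loop anomalous dimension is [16]

$$c\,\gamma_i=\tfrac12\sum_{j,k}|Y_{ijk}|^2-2\sum_ag_a^2C_a(i). \tag{4}$$

**The bound on $\kappa$.** Suppose $S$ is a linear combination of elementary fields that are neutral under all gauge groups between a scale $M$ and $\Lambda$. Then, at one loop and for any other field content, the absence of a Landau pole requires

$$|\kappa(M)|^2<\frac{4\pi^2}{3\ln(\Lambda/M)}. \tag{5}$$

To see this, write the cubic superpotential of all neutral fields as $\frac13k(\phi,\phi,\phi)$, with $k$ symmetric. Let $K$ be the maximum of $|k(n,n,n)|$ over unit vectors $n$, so that $|\kappa|\le K$. Choose a maximizer with $k(n,n,n)=K$. Stationarity gives $k(n',n,n)=0$ for every $n'$ orthogonal to $n$.

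The matrix $\gamma$ does not mix neutral with charged fields. Holding $n$ fixed, we therefore have

$$\frac{d}{dt}k(n,n,n)=3k(\gamma n,n,n)=3K\gamma_{nn}\ge\frac{6K^3}{c}.$$

The last step keeps only the term $Y_{nnn}=2K$ in (4), which is allowed because no gauge term is present. The maximum $K$ grows at least this fast. It cannot drop when new neutral fields enter at a threshold. Integrating $dK^{-2}/dt\le-12/c$ gives (5).

For $M\simeq10$ TeV the bound is $\kappa\lesssim0.68$. It covers the completions of [1] and [6] wherever their singlet couplings are perturbative, and it survives the addition of any number of singlets.

**The bound on $\lambda$ in the model of [6].** The one-loop equations given there are $c\,d\ln g/dt=-2g^2$ and $c\,d\ln\lambda/dt=4\lambda^2-3g^2$. We have dropped the top Yukawa coupling, which only tightens the bound. The combination $g\,(4-g^2/\lambda^2)$ is constant along the flow, so a finite $\lambda(\Lambda)$ requires

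$$\lambda^2(M)<\frac{g^2(M)}{4\,[1-g(\Lambda)/g(M)]}. \tag{6}$$

The largest coupling considered in [6] is $g(M)=3$, which gives $\lambda(M)<1.9$. Even $g^2(M)=15$, the largest value used below, gives only 2.3.

## 3 UV completion

### 3.1 Basic strategy

Gauge interactions cannot slow the growth of the coupling $S_0^3$ of a neutral field $S_0$. They can slow that of $S_0P^2$ if $P$ is charged. We therefore start from

$$W=S_0\,(\lambda_0H_uH_d+\kappa_0\det P). \tag{7}$$

Here $H_{u,d}$ are doublets of $\mathrm{SU}(2)_h$, and $P$ is a bifundamental of $\mathrm{SU}(2)_h\times\mathrm{SU}(2)_l$. This product is broken to its diagonal subgroup, the weak $\mathrm{SU}(2)_L$.

Write $P=P_\mu\tau_\mu/\sqrt2$ with $\tau_\mu=(\mathbf1,\tau_a)$, so that $\det P=\frac12(P_0^2-P_aP_a)$. Suppose that the triplet $P_a$ and one combination of $S_0$ and $P_0$ are heavy. Along the light direction, $S_0=S\cos\varphi$ and $P_0=S\sin\varphi$. Then (7) reduces to (1) with

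$$\lambda=\lambda_0\cos\varphi,\qquad\kappa=\tfrac32\,\kappa_0\cos\varphi\,\sin^2\varphi. \tag{8}$$

The field $S$ is partly charged, so (5) does not apply. Both $\lambda_0$ and $\kappa_0$ stop running when $\gamma_H=\gamma_P=-\gamma_{S_0}/2$.

### 3.2 The model

The gauge group is $\mathrm{SU}(3)_C\times\mathrm{SU}(2)_h\times\mathrm{SU}(2)_l\times\mathrm U(1)_Y$, with couplings $g_3,g_h,g_l,g_Y$. The fields are listed in Table 1. The first two quark doublets and all three lepton doublets belong to $\mathrm{SU}(2)_l$. The right-handed quarks and leptons are as in the MSSM.

| Field | $\mathrm{SU}(2)_h$ | $\mathrm{SU}(2)_l$ | $Y$ |
|---|---|---|---|
| $H_u,\ H_d$ | 2 | 1 | $\pm1/2$ |
| $Q_3$ (color triplet) | 2 | 1 | $1/6$ |
| $L_h$ | 2 | 1 | $-1/2$ |
| $\Sigma,\ P$ | 2 | 2 | 0 |
| $H_u',\ H_d'$ | 1 | 2 | $\pm1/2$ |
| $\bar L$ | 1 | 2 | $1/2$ |
| $N_a$ | 1 | 3 | 0 |
| $S_0,\ X,\ N_0$ | 1 | 1 | 0 |

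*Table 1: Matter content.*

There are 10 doublets of $\mathrm{SU}(2)_h$ and 16 of $\mathrm{SU}(2)_l$. Both numbers are even, and in each set the hypercharges sum to zero. The new matter is vector-like under color and hypercharge, so all gauge anomalies cancel.

Let $\bar\Sigma$ be the adjugate matrix of $\Sigma$, and let $O_\mu=\mathrm{tr}(\tau_\mu\bar\Sigma P)/\sqrt2$. The superpotential is renormalizable. Apart from the quark and lepton Yukawa couplings, it is the sum of

$$\begin{aligned}
W_1&=S_0(\lambda_0H_uH_d+\kappa_0\det P)+\zeta X(\det\Sigma-f^2),\\
W_2&=N_0(\eta_0O_0-mS_0)+\eta_TN_aO_a+\eta_LL_h\Sigma\bar L,\\
W_3&=m_H\Big[H_u'H_d'+\frac{\epsilon_u}{f}(\bar\Sigma H_u)H_d'+\frac{\epsilon_d}{f}H_u'(\bar\Sigma H_d)+\epsilon_u\epsilon_dH_uH_d\Big].
\end{aligned} \tag{9}$$

For gauge coupling unification we add spectators of mass about $f$, neutral under both SU(2) groups. They are three vector-like down-type quarks and two pairs of color singlets with $Y=\pm\frac12$. One pair with $Y=\pm1$ and mass $\sqrt{f\Lambda}$ can replace these singlets. It has the same effect at $\Lambda$ and avoids fractional charges.

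**The spectrum.** There is a supersymmetric vacuum with $\Sigma=f\,\mathbf 1$ and all other fields zero. The weak coupling obeys $g_2^{-2}=g_h^{-2}+g_l^{-2}$, and the heavy vector multiplet has mass

$$M=f\sqrt{g_h^2+g_l^2}.$$

It absorbs the triplet in $\Sigma$. The singlet in $\Sigma$ pairs with $X$ at mass $\sqrt2\,\zeta f\sim M$. As in [6] we take $f\simeq3$ TeV, which will give $M\simeq11$ TeV.

In this vacuum $O_\mu=fP_\mu$. Hence $P_a$ pairs with $N_a$ at mass $\eta_Tf$, and $L_h$ pairs with $\bar L$ at mass $\eta_Lf$. The field $N_0$ pairs with $\eta_0fP_0-mS_0$. Exactly one singlet remains massless, and it has the couplings (8) with

$$\tan\varphi=\frac{m}{\eta_0f}.$$

The angle $\varphi$ is a free parameter. No tuning is needed to keep $S$ light, since $W_1+W_2$ has a $Z_3$ symmetry with charge 1 for $S_0,P,H_u,H_d$ and charge 2 for $N_\mu$. Terms linear and quadratic in $S_0$ may be added to obtain any $\xi_F$ and $\mu'$.

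The term $W_3$ becomes $m_H(H_u'+\epsilon_uH_u)(H_d'+\epsilon_dH_d)$ and leaves one pair of doublets massless. We take $m_H\sim f$. The doublet $Q_3$ couples directly to $H_{u,d}$, and the other doublets couple to $H'_{u,d}$. The charm and tau masses need only $\epsilon_u\sim10^{-2}$ and $\epsilon_d\simeq0.013\tan\beta$. This mixing lowers $\lambda$ by about 3% at $\tan\beta=20$, and by less at smaller $\tan\beta$. We neglect it below.

Unlike [6], we do not charge a lepton doublet under $\mathrm{SU}(2)_h$, because its instantons would then mediate proton decay [13]. We give $L_h$ and $\bar L$ baryon numbers $-1$ and $+1$, and no lepton number. The $\mathrm{SU}(2)_h$ anomalies of both baryon and lepton number then vanish. Each instanton vertex also changes the otherwise conserved number of the heavy doublet $L_h$, so it cannot correct (8).

**The fixed points.** First keep only $g_h$ and the couplings of $W_1$. The group $\mathrm{SU}(2)_h$ has five flavors, one short of losing asymptotic freedom, and so has a Banks–Zaks fixed point [12]. We consider two cases.

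- **Case 1:** $\lambda_0$ and $\zeta$ are at the fixed point, and $\kappa_0=m=0$.
- **Case 2:** $\lambda_0$, $\kappa_0$ and $\zeta$ are at the fixed point.

Case 1 is the mechanism of [6] moved to a fixed point. Case 2 is the one that generates $\kappa$.

The exact anomalous dimensions follow from $a$-maximization [14]. Put $p=-\gamma$ for each $\mathrm{SU}(2)_h$ doublet. The gauge beta function [15] vanishes when the ten values of $p$ sum to 1. A singlet coupled to a set of $n$ doublets has $\gamma=2p$.

Each field component contributes $3(R-1)^3-(R-1)$ to $a$, where $R=\frac23(1+\gamma)$. The derivative of this with respect to $R$ is $-4\gamma(1-\gamma)$. With a Lagrange multiplier $\ell$, stationarity gives

$$2p(1+p)+\frac4n\,p(1-2p)=\ell. \tag{10}$$

The second term is absent for a doublet coupled to no singlet. Thus $p=(\sqrt{1+2\ell}-1)/2$ for such a doublet, $p=1-\sqrt{1-\ell/2}$ for $n=2$, and $p=\ell/3$ for $n=4$. The sum rule fixes $\ell=0.2692$ in Case 1 and $\ell=0.2752$ in Case 2. The results are in Table 2, and all gauge-invariant chiral operators satisfy the unitarity bound.

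| | $\gamma_{Q_3},\gamma_{L_h}$ | $\gamma_H$ | $\gamma_P$ | $\gamma_\Sigma$ | $\gamma_{S_0}$ | $\gamma_X$ |
|---|---|---|---|---|---|---|
| Case 1 | −0.120 | −0.070 | −0.120 | −0.070 | 0.139 | 0.139 |
| Case 2 | −0.123 | −0.092 | −0.092 | −0.071 | 0.183 | 0.143 |

*Table 2: Exact anomalous dimensions at the fixed points.*

### 3.3 RG flow

The top Yukawa coupling, the couplings of $W_2$ and the other gauge couplings push the theory off the fixed point. We now bound their effect. We use one-loop anomalous dimensions and the NSVZ form [15] of the beta function of $g_h$. We neglect $\epsilon_{u,d}$ and, as in [1], the quark and lepton Yukawa couplings other than $y_t$.

**The weak gauge couplings.** Above $M$, with $g_1^2=\frac53g_Y^2$, the one-loop coefficients are

$$b_1=\tfrac{33}5+\tfrac65+\tfrac65+\tfrac35,\qquad b_l=-6+8+2,\qquad b_3=-3+3 .$$

Each exceeds its MSSM value by 3. Following [1], we add $-2\sum_i\gamma_iT_a(i)$, where $T_a$ is the Dynkin index and $\gamma_i$ is taken from Table 2. This contributes $(0.18,0.38,0.24)$ in Case 1 and $(0.21,0.33,0.25)$ in Case 2. Since $g_h$ hardly runs, $g_2^{-2}$ runs like $g_l^{-2}$.

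Take superpartners at 1 TeV, where $\alpha_{1,2,3}^{-1}\simeq(57.5,30.8,11.2)$, and the remaining new states at $f$. This gives $(54.3,29.2,11.7)$ at $M$. In Case 2 we reach $(10.3,9.8,10.6)$ at $\Lambda$, and Case 1 is almost the same. The spread in $\alpha^{-1}$ is comparable to that of the MSSM at one loop. In both cases, between $M$ and $\Lambda$,

$$1\le g_3^2\le1.3,\qquad g_Y^2\le0.8,\qquad0.4\le g_l^2\le1.6,\qquad g_l^2\le0.65\ \text{ for }Q\le e^{10}M. \tag{11}$$

Only these ranges are used below.

**The equations.** With $\eta^2=(\eta_0^2+3\eta_T^2)/4$, Eq. (4) gives

$$\begin{aligned}
c\gamma_{S_0}&=2\lambda_0^2+2\kappa_0^2,&c\gamma_X&=2\zeta^2,\\
c\gamma_{H_d}&=\lambda_0^2-\tfrac32g_h^2-\tfrac12g_Y^2,&c\gamma_{H_u}&=c\gamma_{H_d}+3y_t^2,\\
c\gamma_P&=\kappa_0^2+2\eta^2-\tfrac32(g_h^2+g_l^2),&c\gamma_\Sigma&=\zeta^2+2\eta^2+\eta_L^2-\tfrac32(g_h^2+g_l^2),\\
c\gamma_{Q_3}&=y_t^2-\tfrac32g_h^2-\tfrac83g_3^2-\tfrac1{18}g_Y^2,&c\gamma_{U_3^c}&=2y_t^2-\tfrac83g_3^2-\tfrac89g_Y^2,\\
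c\gamma_{L_h}&=2\eta_L^2-\tfrac32g_h^2-\tfrac12g_Y^2,&c\gamma_{\bar L}&=2\eta_L^2-\tfrac32g_l^2-\tfrac12g_Y^2,\\
c\gamma_{N_0}&=2\eta_0^2,&c\gamma_{N_a}&=2\eta_T^2-4g_l^2.
\end{aligned} \tag{12}$$

Define $\sigma=\lambda_0^2+\kappa_0^2$ and $\rho=(\lambda_0^2-\kappa_0^2)/\sigma$. Let a dot denote $-d/dt$, the flow toward low energy. Then

$$\begin{aligned}
\dot{(g_h^2)}&=\frac{2g_h^4}{c(c-4g_h^2)}F_h,&F_h&=c-15g_h^2+2\sigma+2\zeta^2+\delta_h,\\
\dot\sigma&=\frac{2\sigma}{c}F_\sigma,&F_\sigma&=3g_h^2-(3+\rho^2)\sigma-\tfrac{1+\rho}2\delta_\lambda-\tfrac{1-\rho}2\delta_\kappa,\\
\dot{(\zeta^2)}&=\frac{2\zeta^2}{c}F_\zeta,&F_\zeta&=3g_h^2-4\zeta^2-\delta_\zeta,\\
\dot\rho&=\frac{1-\rho^2}{c}F_\rho,&F_\rho&=\delta_\kappa-\delta_\lambda-2\sigma\rho,
\end{aligned} \tag{13}$$

where

$$\begin{gathered}
\delta_\lambda=3y_t^2-g_Y^2,\qquad\delta_\kappa=4\eta^2-3g_l^2,\qquad\delta_\zeta=\delta_\kappa+2\eta_L^2,\\
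\delta_h=6y_t^2+8\eta^2+4\eta_L^2-8g_3^2-6g_l^2-\tfrac53g_Y^2.
\end{gathered}$$

Setting all $\delta$'s to zero gives the fixed points. They have $\zeta^2=\frac34g_h^2$ and

$$\text{Case 1: }\ g_h^2=\frac c{12},\ \ \lambda_0=3.14;\qquad\text{Case 2: }\ g_h^2=\frac{2c}{23},\ \ \lambda_0=\kappa_0=2.62. \tag{14}$$

Since $g_h^2/4\pi\simeq1.1$, the one-loop approximation needs a check. At two loops $\gamma_{S_0}=(2\sigma/c)(1-2\gamma_H)$ at these fixed points [16]. Inserting the exact values of Table 2 gives $\lambda_0=3.11$ and 2.47. These differ from (14) by 1% and 6%.

**Bounds on the flow.** Define the regions

$$\begin{aligned}
\text{Case 1: }&\ 11\le g_h^2\le15,&&7.5\le\sigma\le11.5,&&7\le\zeta^2\le12.5,&&\rho=1;\\
\text{Case 2: }&\ 11.4\le g_h^2\le15,&&10.2\le\sigma\le16.7,&&7.3\le\zeta^2\le12.5,&&|\rho|\le\tfrac14.
\end{aligned} \tag{15}$$

Our main statement is the following.

*Assume (11). Choose any point of the region (15) at $\Lambda$, and any values $y_t\le0.95$ and $\eta_0,\eta_T,\eta_L\le1$ at $M$. The RG equations then have a solution with these boundary values that stays in (15) for all $M\le Q\le\Lambda$. Along it, $y_t$ and the $\eta$'s decrease with energy.*

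The physical top mass corresponds to $y_t(M)\simeq0.9/\sin\beta$, so the statement covers $\tan\beta\gtrsim3$. We prove it in three steps.

First, suppose the large couplings follow any path in (15), and run $y_t$ and the $\eta$'s upward from $M$. In (15) we have $\lambda_0^2\le11.5$, $\kappa_0^2\le10.5$ and $3g_h^2\ge33$. As long as $y_t\le0.95$ and $\eta_i\le1$, Eq. (12) gives

$$\begin{aligned}
c\,d\ln y_t/dt&\le6y_t^2+\lambda_0^2-3g_h^2-\tfrac{16}3g_3^2<-21,\\
c\,d\ln\eta_{0,T}/dt&\le2\eta_{0,T}^2+4\eta^2+\eta_L^2+\kappa_0^2+\zeta^2-3g_h^2\le-3,\\
c\,d\ln\eta_L/dt&\le5\eta_L^2+2\eta^2+\zeta^2-3g_h^2<0.
\end{aligned}$$

These couplings therefore decrease and keep their bounds. For $Q\le e^{10}M$ we have $3y_t^2+3g_l^2<2.8+2$. For $Q\ge e^{10}M$ we have $3y_t^2<2.8\,e^{-420/c}<0.2$ and $3g_l^2\le4.8$. Hence $3y_t^2+3g_l^2<5$ at all scales, and

$$\begin{gathered}
-0.8\le\delta_\lambda\le2.8,\qquad-4.8\le\delta_\kappa\le2.8,\qquad|\delta_\zeta|\le4.8,\\
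-5\le\delta_\kappa-\delta_\lambda\le3.6,\qquad-21.4\le\delta_h\le7.1.
\end{gathered} \tag{16}$$

Second, suppose (16) holds, and run the large couplings downward from $\Lambda$. In Case 1, $\rho=1$ is preserved exactly. All other prefactors in (13) are positive, so it is enough to check the sign of each $F$ on the corresponding faces of (15). This is done in Table 3, using $157.9<c<158$. Every lower bound in the table is positive and every upper bound is negative. The flow thus points into the region on all faces and cannot leave it.

| | Lower face: $F\ge$ | Upper face: $F\le$ |
|---|---|---|
| Case 1, $F_h$ | $157.9-165+15+14-21.4$ | $158-225+23+25+7.1$ |
| Case 1, $F_\sigma$ | $33-30-2.8$ | $45-46+0.8$ |
| Case 1, $F_\zeta$ | $33-28-4.8$ | $45-50+4.8$ |
| Case 2, $F_h$ | $157.9-171+20.4+14.6-21.4$ | $158-225+33.4+25+7.1$ |
| Case 2, $F_\sigma$ | $34.2-31.3-2.8$ | $45-50.1+4.8$ |
| Case 2, $F_\zeta$ | $34.2-29.2-4.8$ | $45-50+4.8$ |
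| Case 2, $F_\rho$ | $-5+5.1$ | $3.6-5.1$ |

*Table 3: The flow on the faces of the regions (15).*

Third, compose the two steps. This defines a continuous map from the closed convex set of continuous paths in (15) to itself. The image paths have uniformly bounded derivatives, so the image has compact closure. By Schauder's theorem the map has a fixed point, which is the required solution. This completes the proof.

On these solutions (12) gives $|\gamma_i|<0.22$ for every field at every scale. No fine adjustment at $\Lambda$ is involved, since any starting point in (15) will do.

### 3.4 Low-energy couplings

In Case 1, (15) gives directly

$$\lambda(M)\ge\sqrt{7.5}>2.7. \tag{17}$$

In Case 2 we choose $\varphi$ to obtain a given $\lambda$. Eliminating $\varphi$ from (8),

$$\kappa=\frac{3\lambda}2\sqrt{\frac{1-\rho}{1+\rho}}\left(1-\frac{x}{1+\rho}\right),\qquad x=\frac{2\lambda^2}{\sigma}. \tag{18}$$

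This increases with $\sigma$. Its derivative with respect to $\rho$ has the sign of $3x-(1+\rho)(1+x)$, which decreases in $\rho$. The minimum over (15) is therefore at the smallest $\sigma$ and at $\rho=\pm\frac14$. For $\lambda=1.55$ the two values are 1.122 and 1.116, so

$$\lambda(M)=1.55,\qquad\kappa(M)>1.1. \tag{19}$$

Equations (17) and (19) treat all new states as a single threshold, as is done in [1,6]. In our model the states made massive by $W_2$ lie near $f$ when $\eta_i(M)=1$, somewhat below $M$. We can include this splitting.

Between $M$ and $f$ the couplings $\lambda_0$ and $\kappa_0$ obey (13) with $g_h=0$. We drop the $\delta$'s on this short interval, where they matter only at the level of a few percent. Then $|\rho|$ does not increase, and $1/\sigma$ grows at the rate $2(3+\rho^2)/c$. With $\ln(M/f)\le\frac12\ln15.65$ we find $\sigma(f)>4.9$ in Case 1 and $\sigma(f)>6.6$ in Case 2. Using (18) again gives the last row of Table 4.

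| | $\lambda$, with $\kappa=0$ | $\lambda$ and $\kappa$ together |
|---|---|---|
| Ref. [1], at its threshold | $\simeq1.95$ (strong coupling) | $\kappa\lesssim0.68$ |
| Ref. [6], at its threshold, $g=3$ | $<1.9$ | $\kappa\lesssim0.68$ |
| Fixed points (14), at $M$ | 3.14 | $\lambda=1.85,\ \kappa=1.39$ |
| Full flow, at $M\simeq11$ TeV | $>2.7$ | $\lambda=1.55,\ \kappa>1.1$ |
| Full flow, split threshold, at $f\simeq3$ TeV | $>2.2$ | $\lambda=1.25,\ \kappa>0.89$ |

*Table 4: Comparison of couplings. The Case 2 entry of the third row has $\varphi=\pi/4$. The last two rows are worst-case bounds within the stated approximations.*

Below $f$, the dominant running in Case 1 is $\lambda^{-2}(Q)=\lambda^{-2}(f)+\ln(f/Q)/2\pi^2$. Starting from $\lambda(f)=2.2$ we obtain

$$\lambda(200\ \mathrm{GeV})\simeq1.7,$$

compared with 1.5 in [6] and the benchmark 1.2 of [1]. The coefficient of the large-$\tan\beta$ correction (3) is larger than in those two cases by factors of about 1.6 and 4. A given shift of $m_h^2$ from (3) thus needs only a quarter of the logarithm required at $\lambda=1.2$.

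## 4 Summary

A perturbative completion of the NMSSM whose singlet stays gauge neutral cannot have $\kappa$ above about 0.68 at 10 TeV. We have avoided this bound by mixing the singlet with a bifundamental field, which also places the new gauge interaction near a Banks–Zaks fixed point. Including the top Yukawa coupling and the couplings that give mass to the extra states, we proved that the RG flow stays in a bounded region up to the GUT scale. It gives $\lambda>2.7$, or $\lambda=1.55$ with $\kappa>1.1$, at about 11 TeV.

The result has some limitations. The anomalous dimensions at the fixed points are exact, but the bounds on the couplings use one-loop anomalous dimensions and tree-level matching. We have not computed finite threshold corrections, and we expect higher orders to shift the couplings by roughly 10%. Unification requires spectators that do not fill SU(5) multiplets, as in [6] and unlike [1]. We have also not specified supersymmetry breaking or performed a flavor or electroweak fit. In particular, a large $\lambda$ at large $\tan\beta$ calls for heavy higgsinos [3].
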